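\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
\textbf{The largest classes of linearizable systems of $2$ rational recursions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We prove that a class of systems of $2$ rational recursions of degree $d$, each reducible to linear recursions by a birational change of the dependent variables, has at most $2d+6$ effective parameters. For every $d$ we exhibit classes with exactly this number, solve their initial-values problems explicitly, and determine all the non-isochronous classes that reach the bound. The quartic class identified by Calogero has $12$ effective parameters and lies in a class with the maximal number, $14$. We also obtain the constraints on the $45$ coefficients of its general member.

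\section{Introduction}

In this paper we determine how many free parameters a class of systems of $2$ rational recursions,
\begin{equation}
x_j(n+1)=\frac{P_j[x_1(n),x_2(n)]}{P_0[x_1(n),x_2(n)]}~,\qquad j=1,2~,
\label{sys}
\end{equation}
can have if its members are solvable by reduction to \textit{linear} recursions.

\textbf{Notation}. The independent variable is $n=0,1,2,\dots$, all other quantities may be complex, and $j=1,2$, $\ell=0,1,2$. The polynomials $P_\ell$ have no common factor, and the largest of their degrees is the \textit{degree} $d$ of the system. We identify the system with the rational map $f=(P_0:P_1:P_2)$ of the projective plane $\PP^2$. It is \textit{isochronous} if $f$ has finite order. It is \textit{linearizable} if $f=\varphi A\varphi^{-1}$ with $\varphi$ birational and $A$ an invertible affine, or equivalently projective linear, map. A \textit{class} of degree $d$ is an irreducible, locally closed subvariety of the projective space of the coefficients of the $P_\ell$, all of whose points are linearizable systems of degree $d$. Its dimension is its number of \textit{effective parameters}. Classes with the same closure are identified. \textit{General} means outside a proper algebraic subset. $\blacksquare$

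Calogero \cite{C1} obtained a class of degree $4$, described by $18$ parameters, by applying a quadratic change of variables to an affine recursion. He left open the problem of finding the resulting constraints on the $45$ coefficients of (\ref{sys}). A version with $3$ recursions appears in \cite{C2}. These constructions do not tell how many of the parameters are effective, nor whether another change of variables would yield more. We show that the optimal number in degree $d$ is $2d+6$, with no restriction on the degree of the change of variables.

In \textbf{Section 2} we introduce a linear system and a family of changes of variables, which are inverted in \textbf{Section 3}. The resulting nonlinear systems are solved in \textbf{Section 4}, where the main findings are stated. \textbf{Section 5} mentions what remains open. The upper bound and the classification are proved in \textbf{Appendix A}. \textbf{Appendix B} treats the quartic example containing the class of \cite{C1}, and solves its inverse problem.

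The closest earlier results known to us are the following. The birational maps of degree $d\ge2$ form a variety of dimension $4d+6$ \cite{BCM}. Those of infinite order whose iterates have bounded degree are linearizable \cite{BD}, and the linearizable finite groups are determined in \cite{PSY}. Quadratic maps with a quadratic second iterate are classified in \cite{CD}. We have not found the bound $2d+6$, or the classification below, in the literature. Several of our tools are standard: projections of surfaces of minimal degree, the tracking of base points along orbits \cite{DF,BK,BD}, the Picard--Manin space \cite{Ca}, and the comparison of surfaces through their sets of blown-up points \cite{LU}. The new step is \textbf{Lemma A-2}.

\section{A linear system and a change of dependent variables}

We start from
\begin{equation}
y_j(n+1)=u_j\,y_j(n)~,\qquad y_j(n)=(u_j)^n\,y_j(0)~,
\label{lin}
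\end{equation}
and write $A(y_1,y_2)=(u_1y_1,u_2y_2)$, with $u_1u_2\neq0$. Fix $d\ge2$ and positive integers $\nu_1,\dots,\nu_{d-1}$ with sum $N$. Let $V$ be one of the following spaces, each of dimension $N+3$:
\begin{itemize}
\item[(a)] the polynomials $G(y_1)+y_2H(y_1)$ with $\deg G\le\alpha$ and $\deg H\le\beta$, where $\alpha\ge\beta\ge0$ and $\alpha+\beta=N+1$;
\item[(b)] if $N=3$, the polynomials in $y_1,y_2$ of degree at most $2$.
\end{itemize}
Choose $d-1$ points $q_s$ with nonzero coordinates, and form the set of $N$ points
\begin{equation}
\Omega=\{A^iq_s:\ 1\le s\le d-1,\ 0\le i<\nu_s\}~.
\end{equation}
Let $g_0,g_1,g_2$ be a basis of the polynomials of $V$ that vanish on $\Omega$. The change of variables $x=\varphi(y)$ is
\begin{equation}
x_j=g_j(y_1,y_2)/g_0(y_1,y_2)~.
\label{change}
\end{equation}

\textbf{Remark 2-1}. The genericity conditions that we need are Zariski open, so it suffices to check them in one case. Take $u_1=2$, $u_2=3$, $q_1=(1,1)$ and $q_{s+1}=A^{\nu_s}q_s$, so that $\Omega=\{(2^i,3^i):0\le i<N\}$. By Descartes' rule for exponential sums, a polynomial with $K\ge1$ monomials vanishes at no more than $K-1$ of these points. Hence, for general parameters, the points of $\Omega$ have distinct first coordinates and impose $N$ independent conditions on $V$. In case (b) they are not collinear. $\blacksquare$

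\section{The inversion of the change of dependent variables}

In case (b), let $t_\ell(y)=0$ be the sides of the triangle $\Omega$. The $g_\ell$ span the same space as $t_1t_2$, $t_2t_0$, $t_0t_1$. Hence the $t_\ell$ are proportional to the reciprocals of $3$ linear forms in $(1,x_1,x_2)$, and this inverts (\ref{change}).

In case (a), write $g_\ell=G_\ell(y_1)+y_2H_\ell(y_1)$ and form the vector product $\mathbf W=\mathbf G\times\mathbf H$. Its degree is at most $N+1$. It vanishes at the first coordinates $\xi_1,\dots,\xi_N$ of the points of $\Omega$, because $\mathbf G$ and $\mathbf H$ are linearly dependent there. Therefore
\begin{equation}
\mathbf W(y_1)=(\mathbf r+y_1\mathbf r')\prod_{i=1}^N(y_1-\xi_i)
\label{W}
\end{equation}
with constant vectors $\mathbf r,\mathbf r'$.

\textbf{Proposition 3-1}. \textit{For general parameters $\mathbf r$ and $\mathbf r'$ are linearly independent, and $\varphi$ is birational. With $\mathbf x=(1,x_1,x_2)$, its inverse is}
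\begin{equation}
y_1=-\frac{\mathbf r\cdot\mathbf x}{\mathbf r'\cdot\mathbf x}~,\qquad
y_2=-\frac{G_j(y_1)-x_jG_0(y_1)}{H_j(y_1)-x_jH_0(y_1)}~,
\label{inv}
\end{equation}
\textit{where $j$ is chosen so that the denominator is not identically zero.}

\textit{Proof}. Suppose that $\mathbf W\equiv0$ in the case of \textbf{Remark 2-1}. Then $g_\ell=h_\ell(y_1)(G_*+y_2H_*)$ with $3$ independent polynomials $h_\ell$. Let $k\ge2$ be their largest degree. They have at most $k-2$ common zeros, so $G_*+y_2H_*$ vanishes at no fewer than $N-k+2$ points of $\Omega$. If $G_*H_*\not\equiv0$, this polynomial has at most $N+3-2k$ monomials, contradicting \textbf{Remark 2-1}. Otherwise it may be taken to be $1$ or $y_2$, and then $k\ge N+2>\alpha$, which is also impossible. So $\mathbf W\not\equiv0$ in general.

If $\mathbf r,\mathbf r'$ were dependent, a nonzero constant vector would be orthogonal to both $\mathbf G$ and $\mathbf H$, and the $g_\ell$ would be dependent. Finally, $\mathbf x$ is proportional to $\mathbf G+y_2\mathbf H$, so $\mathbf x\cdot\mathbf W=0$. This gives $y_1$, and (\ref{change}) then gives $y_2$. The $2$ possible denominators vanish identically only if $W_1\equiv W_2\equiv0$, which the independence of $\mathbf r,\mathbf r'$ excludes. $\blacksquare$

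\section{The nonlinear systems and their number of parameters}

\textbf{Theorem 4-1}. \textit{For general parameters, the variables (\ref{change}) satisfy a system (\ref{sys}) of degree $d$, namely $f=\varphi A\varphi^{-1}$. The solution of its initial-values problem is
\begin{equation}
x_j(n)=\frac{g_j[(u_1)^ny_1(0),(u_2)^ny_2(0)]}{g_0[(u_1)^ny_1(0),(u_2)^ny_2(0)]}~,
\label{sol}
\end{equation}
with $y(0)$ obtained from $x(0)$ as in \textbf{Section 3}, whenever these expressions are defined. If the $q_s$ lie on distinct infinite orbits of $A$, then
\begin{equation}
\deg f^n=1+\sum_{s=1}^{d-1}\min(n,\nu_s)~.
\label{deg}
\end{equation}
For each choice of $V$ and of the $\nu_s$, these systems form a class with exactly $2d+6$ effective parameters.}

\textit{Proof}. Formula (\ref{sol}) follows from (\ref{lin}). The space $V$ is the space of sections of a base-point-free divisor class $D$ with $D^2=N+1$, on the Hirzebruch surface $\FF_{\alpha-\beta}$ in case (a) and on $\PP^2$ in case (b). The map $A$ is an automorphism of this surface and fixes $D$.

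The net spanned by the $g_\ell$ has no fixed curve. This is clear in case (b). In case (a), a fixed section would make $\varphi$ a function of $y_1$ alone. A fixed fibre would give a double zero of $\mathbf W$, viewed as a form of degree $N+1$, contrary to (\ref{W}).

Since $\varphi$ is birational, the squares of the multiplicities of its base points add up to $D^2-1=N$. So the base points are exactly the points of $\Omega$, and they are simple. Intersecting a general member of the net with the image under $A^n$ of another gives $\deg f^n=N+1-|\Omega\cap A^n\Omega|$. This yields (\ref{deg}), and $\deg f=d$ in general.

The $u_j$, the $q_s$ and the basis $g_\ell$ (up to a common factor) make $2+2(d-1)+8=2d+8$ parameters. Rescaling $y_1$ and $y_2$ does not change $f$. Conversely, let $u_1,u_2$ be multiplicatively independent, and suppose that $\varphi A\varphi^{-1}=\varphi'A'\varphi'^{-1}$ for a second set of parameters. The components of $\psi=\varphi'^{-1}\varphi$ are rational eigenfunctions of $A$, hence constant multiples of Laurent monomials. So $\psi$ lies in a countable union of $2$-parameter families, and it determines the second set of parameters up to finitely many choices. Exactly $2$ parameters are therefore redundant. $\blacksquare$

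For $d=1$ the projective linear maps form a class with $8=2d+6$ parameters. The next theorem shows that no change of variables does better. Base points are counted without multiplicity and include the infinitely near ones.

\textbf{Theorem 4-2}. \textit{A class whose members have at most $b$ base points has at most $8+2\lfloor b/2\rfloor$ effective parameters. In particular, every class of degree $d$ has at most $2d+6$ effective parameters.}

\textbf{Theorem 4-3}. \textit{Let $d\ge2$. A class of degree $d$ that has $2d+6$ effective parameters and contains a non-isochronous system is one of the classes of \textbf{Theorem 4-1}, with a single exception. The exception has $d=2$. It is given by (\ref{change}) with $A(y_1,y_2)=(y_2,uy_1)$, with $V$ spanned by $1,y_1,y_2,y_1y_2$, and with $\Omega$ a single point.}

Both theorems are proved in \textbf{Appendix A}.

\textbf{Remark 4-1}. By (\ref{deg}), there are infinitely many maximal classes in each degree $d\ge2$. The degree stays equal to $d$ under iteration exactly when all $\nu_s=1$. For $d=4$ this leaves $4$ classes with $14$ parameters: case (b), and case (a) with $(\alpha,\beta)=(2,2),(3,1),(4,0)$. They are distinct, since the map $\psi$ above is monomial and the $4$ Newton polygons are not lattice equivalent. The class of \cite{C1} has codimension $2$ in the first of them (see \textbf{Appendix B}). $\blacksquare$

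\textbf{Remark 4-2}. By \cite[Theorem A]{BD}, the bound applies to every family of non-isochronous birational systems whose iterates have bounded degree. For isochronous systems linearizability cannot be dropped. Consider the classical de Jonqui\`eres involutions \cite{BB}, which fix $x_1$ and send $x_2$ to $-(R_1x_2+R_0)/(R_2x_2+R_1)$, where $R_\ell$ is a general polynomial in $x_1$ of degree $d-\ell$. For $d\ge3$ they fix a curve of genus $d-2$, so they are not linearizable. With their projective conjugates they depend on $3d+1$ parameters, which exceeds $2d+6$ for $d\ge6$. $\blacksquare$

\section{Envoy}

The method of linearizing a system of $2$ rational recursions by a birational change of variables yields $2d+6$ effective parameters in degree $d$, and no more. By (\ref{sol}), the systems of \textbf{Theorem 4-1} are isochronous whenever $u_1,u_2$ are roots of unity and the inversion of \textbf{Section 3} applies.

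Two questions are not settled here. Classes consisting only of isochronous systems obey the bound of \textbf{Theorem 4-2}, but we have not decided whether one of them can reach $2d+6$. We also do not know the optimal number for $3$ or more recursions, since the proof below relies on the geometry of surfaces.

\section{Appendix A}

In this \textbf{Appendix A} we prove \textbf{Theorems 4-2} and \textbf{4-3}. The case $d=1$ is trivial, so let $d\ge2$.

\subsection*{Preliminaries}

Let $\tau(f)$ be the transcendence degree over $\mathbb Q$ of the field generated by the ratios of the coefficients of $f$. A class is defined over a countable algebraically closed field, so it has a member $f$ that is generic over that field. For this member $\tau(f)$ is at least the dimension of the class. It therefore suffices to prove that
\begin{equation}
\tau(f)\le 8+2\lfloor b/2\rfloor
\label{goal}
\end{equation}
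for each linearizable $f$ with $b$ base points.

The multiplicities $m_1\ge m_2\ge\dots$ of the base points of a plane birational map of degree $\delta\ge2$ satisfy Noether's relations \cite{AC}:
\begin{equation}
\sum m_i=3\delta-3~,\qquad \sum m_i^2=\delta^2-1~,\qquad m_1+m_2+m_3\ge\delta+1~.
\label{noether}
\end{equation}
The first and the third give $b\le2d-1$, so (\ref{goal}) implies $\tau(f)\le2d+6$.

A \textit{model} is a smooth projective surface with a fixed birational map to the $x$-plane $\PP^2$. We write $\Pic$ for the Picard group tensored with $\CC$. The Picard--Manin space is the union of the spaces $\Pic(Y)$ of all models $Y$, identified by pull-back. The map $f$ acts on it, preserving the intersection form.

Let $\BB(Y)$ be the set of proper and infinitely near points of $Y$, each identified with the class $e$ of its total exceptional divisor. These classes have $e^2=-1$, are orthogonal to each other and to $\Pic(Y)$, and together with $\Pic(Y)$ span the whole space. The base points of $Y\dashrightarrow Y'$ form the finite set $\BB(Y)\setminus\BB(Y')$.

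Let $\BB$ be the set attached to the $x$-plane, $L$ the class of a line, and $m_e=L\cdot e$. A point $e\in\BB(Y)$ lies in $\BB$ exactly when $m_e=0$. The base points of $f$ are the $e\in\BB$ with $fe\notin\BB$, and $d=L\cdot fL$.

For a model $S$ put
\[
\Omega=\BB(S)\setminus\BB~,\qquad \Gamma=\BB\setminus\BB(S)~.
\]
The blow-up $Z$ of $S$ at $\Omega$ is also the blow-up of the $x$-plane at $\Gamma$, so
\begin{equation}
\Pic(Z)=\Pic(S)\oplus\langle\Omega\rangle=\CC L\oplus\langle\Gamma\rangle~.
\label{PicZ}
\end{equation}

\textbf{Lemma A-1}. \textit{There is a model $S$ on which $f$ is an automorphism, acting with finite order on $\Pic(S)$, such that:}
\begin{itemize}
\item[(i)] \textit{every point of $\Omega$ has an infinite orbit;}
\item[(ii)] \textit{no $(-1)$-curve $C$ of $S$ has $L\cdot f^iC=0$ for all $i$;}
\item[(iii)] \textit{$\Gamma$ contains no complete orbit.}
\end{itemize}

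\textit{Proof}. Start from a plane on which $f$ is linear, and blow up every finite orbit containing a base point of the map to the $x$-plane. This gives (i). Suppose that a curve $C$ violates (ii). Its finitely many images lie in $L^\perp$, which is negative definite on real classes by the Hodge index theorem. So they are disjoint and can be contracted together, which leaves $\Omega$ unchanged. After finitely many steps (ii) holds.

Suppose that $\Gamma$ contains the orbit of $e$, which is then finite. If $e\cdot e'\ne0$ for some $e'\in\Omega$, then by (i) the class $e$ would pair nontrivially with infinitely many elements of $\BB(S)$, which is impossible. By (\ref{PicZ}), $e\in\Pic(S)$. Thus $e$ is the class of an effective divisor on $S$, with $K_S\cdot e=-1$ and $L\cdot f^ie=0$ for all $i$. Since $L$ is nef, each component $C$ has $L\cdot f^iC=0$ for all $i$, hence $C^2<0$. One component has $K_S\cdot C<0$, so it is a $(-1)$-curve, contradicting (ii). $\blacksquare$

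\subsection*{The main inequality}

Fix such an $S$. Let $k_\infty$ be the number of orbits meeting $\Omega$. For a model $Y$ on which $f$ is an automorphism, let $r_z(Y)$ be the dimension of the eigenspace of $f$ in $\Pic(Y)$ with eigenvalue $z$.

\textbf{Lemma A-2}. \textit{One has $r_1(S)+2k_\infty\le b+1$. If $f$ has finite order $h$ and $\zeta$ is a primitive $h$-th root of unity, then $r_1(S)+r_\zeta(S)\le b+1$.}

\textit{Proof}. The set $\BB(S)$ is invariant under $f$. By (iii), $\Gamma$ therefore splits into maximal \textit{chains} $e,fe,\dots,f^{l-1}e$ with $f^le\notin\BB$. Let $c$ be their number. The last element of each chain is a base point of $f$. In each orbit meeting $\Omega$, the element preceding the first element of $\Omega$ is also a base point of $f$, and it is not in $\Gamma$. Hence
\begin{equation}
c+k_\infty\le b~.
\label{ck}
\end{equation}

Let $U$ be the space of the $v\in\Pic(Z)$ for which $v\cdot e$ is constant along each chain. By (\ref{PicZ}) it has dimension $c+1$, and it contains the invariant classes of $\Pic(S)$. For an orbit $O$ meeting $\Omega$, let $v_O$ be the sum of the elements of $O\cap\Omega$. The linear form $w\mapsto\sum_{e\in O}e\cdot w$ on the Picard--Manin space is invariant under $f$, and on $\Pic(Z)$ it equals $v_O\cdot w$. Hence $v_O\in U$. The $v_O$ are linearly independent modulo $\Pic(S)$, so $r_1(S)+k_\infty\le c+1$. With (\ref{ck}) this proves the first claim.

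Now let $f$ have finite order $h$, so that $\Omega$ is empty and $Z=S$. Let $U'$ be the space of the $v'\in\Pic(S)$ with $v'\cdot f^ie=\zeta^{-i}\,v'\cdot e$ along each chain. It has dimension $c+1$ and contains the eigenspace of $\zeta$. For $v\in U$ and $v'\in U'$,
\[
v\cdot v'=(v\cdot L)(v'\cdot L)-\sum_{\text{chains}}(v\cdot e)(v'\cdot e)\left(1+\zeta^{-1}+\dots+\zeta^{-(l-1)}\right),
\]
where $e$ is the first element of the chain and $l$ its length. A chain is not a complete orbit, so $1\le l<h$ and none of the geometric sums vanishes. The pairing of $U$ with $U'$ is thus nondegenerate. The eigenspaces of $1$ and $\zeta$ are orthogonal, so their dimensions add up to at most $c+1\le b+1$. $\blacksquare$

\subsection*{Proof of Theorem 4-2}

Contract invariant sets of disjoint $(-1)$-curves of $S$ as long as possible. This gives a model $X$, on which $f$ acts as an automorphism $A$. We use $2$ known results.
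\begin{itemize}
\item If $f$ has infinite order, $X$ is $\PP^2$ or a Hirzebruch surface \cite[Proposition 2.1]{BD}.
\item If $f$ has finite order and is linearizable, $X$ is $\PP^2$, a Hirzebruch surface, or a del Pezzo surface of degree $5$ or $6$ with $r_1(X)=1$ \cite[Main Theorem]{PSY}.
\end{itemize}
All these surfaces are defined over $\Qb$.

Choose the identification of $X$ with its standard form so that $\varphi:X\dashrightarrow\PP^2$ has transcendence degree at least $\dim\Aut(X)$ over $\Qb(f)$. This is achieved by composing any $\varphi$ with a generic element of $\Aut^0(X)$. Put
\[
\kappa=\dim\Aut(X)-\operatorname{trdeg}\Qb(A)\ \ge0~.
\]
So $\kappa=0$ means that $A$ is a generic point of its component of $\Aut(X)$.

List the finite orbits blown up by $S\to X$, and then the orbits meeting $\Omega$, each after those over which it lies. Adjoin to $\Qb(A)$ one point of each orbit in turn. The \textit{contribution} of an orbit is the resulting increase of the transcendence degree, which is at most $2$.

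Call an orbit \textit{special} if it is finite and has fewer elements than the order of $A$. Its points lie in the fixed locus of a nontrivial power of $A$, so it contributes at most $1$. Let $k_0$ and $k_1$ be the numbers of special orbits contributing $0$ and $1$, and let $k_2$ be the number of the other listed orbits.

The surface $Z$ and the net $|L|$ are defined over the algebraic closure of the field so obtained. Choosing a basis of the net, up to a factor, adds at most $8$ and determines $\varphi$ and $f$. Hence
\[
\tau(f)+\dim\Aut(X)\le\operatorname{trdeg}\Qb(A)+2k_2+k_1+8~,
\]
that is,
\begin{equation}
\tau(f)-8\le 2k_2+k_1-\kappa~.
\label{count}
\end{equation}

If $f$ has infinite order, then $k_2=k_\infty$ and $r_1(S)=r_1(X)+k_1+k_0$. If $f$ has finite order, then $r_1(S)=r_1(X)+k_2+k_1+k_0$. In that case also $r_\zeta(S)\ge k_2$, since each non-special orbit spans a regular representation. In both cases \textbf{Lemma A-2} gives
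\begin{equation}
r_1(X)+2k_2+k_1+k_0\le b+1~,
\label{orbits}
\end{equation}
and therefore
\begin{equation}
\tau(f)-8\le b+1-r_1(X)-\kappa-k_0\le b~.
\label{both}
\end{equation}

A special orbit lies only over special orbits, so the first one in the list consists of proper points of $X$. An isolated fixed point of a power of $A$ contributes $0$. Hence:
\begin{quote}
$(*)$ if $k_0=0<k_1$, a nontrivial power of $A$ fixes a curve of $X$ pointwise.
\end{quote}

It remains to show that $\tau(f)-8=b$ forces $b$ to be even. By (\ref{both}) it forces $r_1(X)=1$ and $\kappa=k_0=0$. There are $3$ cases, and in none of them is there a curve as in $(*)$.
\begin{itemize}
\item $X=\PP^2$ and $A$ is generic. It has only $3$ periodic points.
\item $X=\PP^1\times\PP^1$ and $A$ is a generic automorphism exchanging the factors. Any such exchange is conjugate to $(y_1,y_2)\mapsto(y_2,\gamma y_1)$ with $\gamma\in\mathrm{PGL}_2$. If it has infinite order, as here, it has at most $4$ periodic points.
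\item $X$ is a del Pezzo surface of degree $5$ or $6$. The union of the curves fixed pointwise by a nontrivial power of $A$ is smooth and invariant under $A$. If nonempty, its class is a positive integer multiple of $-K_X$, so it is connected and has positive genus. Such a curve is not contracted by a birational map, and a nontrivial linear map fixes only points and lines. This contradicts linearizability.
\end{itemize}
So $k_1=0$, and (\ref{count}), (\ref{orbits}) give $b=2k_2$. This proves (\ref{goal}). $\blacksquare$

\subsection*{Proof of Theorem 4-3}

The generic member $f$ of the class has infinite order, since the identity $f^h=\mathrm{id}$ would hold on the whole class. By (\ref{goal}), $\tau(f)=2d+6$. It suffices to show that $f$ belongs to one of the listed classes, since these are defined over $\mathbb Q$ and have dimension $2d+6$. We choose $X=\PP^2$ whenever $S$ can be contracted equivariantly to it.

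For $Y=X$ or $Y=S$, write $L=L_Y-\sum_{e\in\BB(Y)}m_ee$ with $L_Y\in\Pic(Y)$. Since $(L-fL)^2=2-2d$,
\begin{equation}
2d-2=-(L_Y-fL_Y)^2+\sum_{e\in\BB(Y)}(m_e-m_{fe})^2~.
\label{energy}
\end{equation}
The class $L_Y-fL_Y$ is orthogonal to an invariant ample class. So the first term is nonnegative, and vanishes only if $fL_Y=L_Y$. An infinite orbit with largest multiplicity $M\ge1$ adds at least $2M$ to the sum. It adds exactly $2$ only if it meets $\Omega$ in a string of consecutive simple points. A finite orbit on which $m_e$ is not constant adds at least $2$.

\medskip
\textit{Step 1: $k_\infty\ge d-1$.} If $k_1=0$, this follows from (\ref{count}). Let $k_1>0$. From (\ref{both}) and $b\le2d-1$ we get $r_1(X)+\kappa+k_0\le2$.

Suppose that $\kappa=0$. If $A\in\Aut^0(X)$, it is conjugate to a generic element of a $2$-dimensional torus. Its eigenvalues at each periodic point are then multiplicatively independent, and this persists under blowing up. All periodic points are thus isolated, so $k_1=0$.

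Otherwise $X=\PP^1\times\PP^1$ and $A$ is conjugate to $(y_1,y_2)\mapsto(y_2,uy_1)$ with $u$ transcendental. Neither of its fixed points is blown up in $S$, for then the $2$ rulings through that point could be contracted to give $X=\PP^2$. At $(0,\infty)$ and $(\infty,0)$, and at all periodic points infinitely near to them, $A^2$ has eigenvalues $u^i,u^{-i'}$ with $i,i'>0$. These points are isolated, so again $k_1=0$.

Hence $\kappa=r_1(X)=1$ and $k_0=0$, and (\ref{count}), (\ref{orbits}) give
\[
2d-2=2k_\infty+k_1-1~.
\]
By $(*)$, a power of $A$ fixes a curve pointwise. This excludes an exchange of the factors of $\PP^1\times\PP^1$, so $X=\PP^2$ and the curve is a line $\Lambda$. Conjugacy classes in $\mathrm{PGL}_3$ have dimension at most $6$. So $\kappa=1$ forces $A$ to be conjugate to $\mathrm{diag}(1,\omega,u)$, with $\omega\neq1$ a root of unity and $u$ transcendental.

The $3$ fixed points of $A$ would contribute $0$, as would the $2$ periodic directions at any periodic point already adjoined. As $k_0=0$, each special orbit consists of at least $2$ proper points of $\Lambda$.

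Let $\delta\ge2$ be the degree of $\varphi$. By B\'ezout's theorem the multiplicities of the special points add up to at most $\delta$. So $\Omega$ is not empty, by (\ref{noether}). Let $M\ge1$ be the largest multiplicity in $\Omega$. Let $J\le k_1$ be the number of special orbits on which $m_e$ is constant; by (ii) these constants are positive. Formula (\ref{energy}) with $Y=X$ gives
\[
2k_\infty+k_1-1\ge2(k_\infty-1)+2M+2(k_1-J)~,
\]
that is,
\begin{equation}
2M\le2J-k_1+1\le J+1~.
\label{MJ}
\end{equation}

At least $2J$ special points have positive multiplicity. If $i$ of the $3$ largest multiplicities belong to special points, their sum is therefore at most $\delta-2J+i$. By (\ref{noether}),
\[
\delta+1\le\delta-2J+i+(3-i)M\le\delta-2J+3M~.
\]
With (\ref{MJ}) this gives $2J+1\le3(J+1)/2$, so $J\le1$. Then (\ref{MJ}) forces $k_1=1$, and $k_\infty=d-1$.

\medskip
\textit{Step 2: the surface $S$.} By Step 1 and (\ref{energy}) with $Y=S$, we have $fL_S=L_S$, and $\Omega$ consists of $d-1$ strings of simple points. Put $N=|\Omega|$. From $L^2=1$ and $K_Z\cdot L=-3$ we get $L_S^2=N+1$ and $(K_S+L_S)\cdot L_S=-2$.

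Since $L_S$ is nef, $K_S+L_S$ is not nef. By the cone theorem it is negative on some $K_S$-negative extremal ray. If this ray were spanned by a $(-1)$-curve $C$, then $L_S\cdot C=0$, and the invariance of $L_S$ would contradict (ii). So either $S=\PP^2$ and $L_S$ is the class of a conic, or $S$ is a Hirzebruch surface and $L_S$ has degree $1$ on the fibres. In toric coordinates the sections of $L_S$ form the space $V$ of case (b) or (a), respectively.

The count leading to (\ref{count}) can now be made with $X=S$. It shows that $\kappa=0$ and that each of the $d-1$ orbits contributes $2$. If $A\in\Aut^0(S)$, it is thus conjugate to a generic diagonal map and the points $q_s$ are generic. So $f$ belongs to a class of \textbf{Theorem 4-1}. Otherwise $A$ exchanges the factors of $S=\PP^1\times\PP^1$. The invariant class $L_S$ then has bidegree $(1,1)$, so $N=1$ and $d=2$. This is the exceptional class.

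\medskip
\textit{Step 3: the exceptional class has $10$ effective parameters.} It is parametrized by an exchange $A$ ($6$ parameters) and a projection $\varphi$ of the quadric from a point ($2+8$ parameters). The $2$ elements of $\Gamma$ come from the rulings through that point, and both are base points of $f$. So $f$ determines $\varphi$ up to finitely many choices and the $6$-dimensional group $\Aut(S)$, which leaves $10$. This class differs from those of \textbf{Theorem 4-1}: its members have the first integral $y_1/y_2+y_2/(uy_1)$, whereas a generic diagonal map has no rational first integral. $\blacksquare$

\section{Appendix B}

In this \textbf{Appendix B} we consider case (b) with $\nu_1=\nu_2=\nu_3=1$. Indices are taken modulo $3$, and $\propto$ denotes equality up to a factor independent of $\ell$.

Let $z_\ell$ be $3$ independent linear forms in $(1,x_1,x_2)$. Put $w_\ell=z_{\ell+1}z_{\ell+2}\propto1/z_\ell$, and let $\mathbf A=(a_{\ell m})$ be an invertible $3\times3$ matrix. By \textbf{Section 3}, the systems of this class and their solutions read
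\begin{equation}
\frac1{z_\ell(n+1)}\propto\sum_{m=0}^2\frac{a_{\ell m}}{z_m(n)}~,\qquad
\frac1{z_\ell(n)}\propto\sum_{m=0}^2\frac{(\mathbf A^n)_{\ell m}}{z_m(0)}~.
\label{quartic}
\end{equation}
The degree is $4$ exactly when each column of $\mathbf A$ has at least $2$ nonzero entries.

The change of variables of \cite{C1} is $y_j=B_j/C_j$, with $B_j,C_j$ linear in $(1,x_1,x_2)$. For general coefficients, let $z_0=0$ be the line through the $2$ points $B_j=C_j=0$. Then $B_j=y_j^*C_j+\gamma_jz_0$ with constants $y_j^*$ and $\gamma_j\neq0$. Setting $z_j=C_j/\gamma_j$ gives $y_j-y_j^*=w_j/w_0$. Since the $y_j$ satisfy an arbitrary affine recursion, the general members of the class of \cite{C1} are the general systems (\ref{quartic}) with
\begin{equation}
a_{01}=a_{02}=0~.
\label{calogero}
\end{equation}

The following proposition recognizes these systems from their coefficients and recovers their parameters. It uses the fact that the quartic forms singular at the $3$ vertices of the triangle $z_0z_1z_2=0$ are exactly the quadratic forms in $\mathbf w=(w_0,w_1,w_2)$.

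\textbf{Proposition B-1}. \textit{A system (\ref{sys}) of degree $4$ has the form (\ref{quartic}) if and only if the following $2$ conditions hold.}
\begin{itemize}
\item[1.] \textit{The homogenized quartics $P_\ell$ have $3$ non-collinear common singular points.}
\item[2.] \textit{Let $z_\ell=0$ be the sides of their triangle, and define symmetric matrices $M_\ell$ by $z_\ell(P_0,P_1,P_2)=\mathbf w^TM_\ell\,\mathbf w$. Then each $M_\ell$ has rank $2$ and, identically in the $\lambda_\ell$,}
\begin{equation}
\det(\lambda_0M_0+\lambda_1M_1+\lambda_2M_2)=\rho\,\lambda_0\lambda_1\lambda_2~,\qquad\rho\neq0~.
\label{det}
\end{equation}
\end{itemize}
\textit{In that case, if the column $\mathbf v_\ell$ spans the kernel of $M_\ell$, one may take}
\begin{equation}
\mathbf A=\mathrm{diag}(c_0,c_1,c_2)^{-1}\,(\mathbf v_0\ \mathbf v_1\ \mathbf v_2)^{-1}~,\qquad
c_\ell=2\,\mathbf v_{\ell+1}^TM_\ell\,\mathbf v_{\ell+2}~.
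\label{recover}
\end{equation}
\textit{Condition (\ref{calogero}) holds exactly when the $0$-th components of $\mathbf v_1$ and $\mathbf v_2$ vanish.}

\textit{Proof}. For the system (\ref{quartic}), put $\mathbf t=\mathbf A\mathbf w$. Then $z_\ell(P_0,P_1,P_2)\propto t_{\ell+1}t_{\ell+2}$, and the factor is constant because the degree is $4$. Both conditions follow.

Conversely, assume both conditions. The adjugate of $M_m$ is a nonzero multiple of $\mathbf v_m\mathbf v_m^T$. The vanishing of the coefficient of $\lambda_m^2\lambda_\ell$ in (\ref{det}) therefore says that $\mathbf v_m^TM_\ell\mathbf v_m=0$. So the conic $M_\ell$ is singular at $\mathbf v_\ell$ and passes through the other $2$ points.

If $\mathbf v_0$ and $\mathbf v_1$ were proportional, the determinant would be divisible by $\lambda_2^2$, and similarly for the other pairs. If the $3$ points were distinct and collinear, all $3$ conics would contain their line and the determinant would vanish. So the $\mathbf v_\ell$ form a basis. In the dual coordinates $t'_\ell$ we have $\mathbf w^TM_\ell\mathbf w=c_\ell\,t'_{\ell+1}t'_{\ell+2}$ with $c_\ell\ne0$. Hence $1/z_\ell(n+1)\propto t'_\ell/c_\ell$, which is (\ref{quartic}) with (\ref{recover}). Finally, (\ref{calogero}) means that $t'_0$ is a multiple of $w_0$, which is the last claim. $\blacksquare$

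\textbf{Remark B-1}. By (\ref{noether}), a birational quartic map has at most $3$ multiple base points. The system thus determines the triangle up to the labelling of its sides. Once the $z_\ell$ are normalized, it determines $\mathbf A$ up to a factor. The class (\ref{quartic}) therefore has $6+8=14$ effective parameters, and the class of \cite{C1} has $6+6=12$. The constraints on the $45$ coefficients of a general member of the latter are condition 1, the $9$ cubic equations contained in (\ref{det}), and the $2$ equations (\ref{calogero}) for one labelling of the sides. $\blacksquare$

\end{document}
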